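\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[Green function estimates at and beyond the Dini threshold]{Green function estimates for nonlocal equations in divergence form at and beyond the Dini threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided Green function estimates, $C^s$ boundary regularity, and a Hopf lemma for nonlocal operators in divergence form with Dini continuous coefficients in $C^{1,\mathrm{Dini}}$ domains. Kim and Weidner obtained these results under H\"older assumptions. We show that all three fail for every modulus of continuity of the coefficients that is not Dini.

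We then find the estimate that takes over beyond this threshold. If the domain is $C^{1,\mathrm{Dini}}$, or if the kernel is isotropic at boundary points, we determine the Green function up to constants under a square Dini condition, which is again optimal. For the fractional Laplacian, the boundary factor is the exponential of an explicit integral over the complement of the domain.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how regular the coefficients and the domain must be for the Green function of a nonlocal operator to have the standard boundary decay, and which decay occurs when they are less regular. We study operators
\begin{align}\label{eq:op}
Lu(x)=2\,\mathrm{p.v.}\int_{\R^n}(u(x)-u(y))K(x,y)\d y
\end{align}
whose measurable kernels satisfy
\begin{align}\label{eq:K}
\lambda|x-y|^{-n-2s}\le K(x,y)=K(y,x)\le\Lambda|x-y|^{-n-2s},
\end{align}
where $s\in(0,1)$, $2s<n$, and $0<\lambda\le\Lambda$. The kernel of $(-\Delta)^s$ is denoted by $K_\circ$.

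Regularity is measured by a \emph{modulus}, that is, a continuous, nondecreasing, concave function $\omega$ with $\omega(0)=0$. We call $\omega$ \emph{Dini} if $\int_0^1\omega(t)\frac{\mathrm dt}{t}<\infty$, and \emph{square Dini} if $\int_0^1\omega(t)^2\frac{\mathrm dt}{t}<\infty$. Fix $r_0\in(0,1]$. An open set $\Omega$ is a \emph{$C^{1,\omega}$ domain} if for every $z\in\partial\Omega$, after a rigid motion taking $z$ to $0$,
\begin{align}\label{eq:dom}
\Omega\cap B_{r_0}=\{y_n>\phi(y')\}\cap B_{r_0},\qquad \phi\in C^1,\quad\phi(0)=0,\quad|\nabla\phi(y')|\le\omega(|y'|).
\end{align}
On the kernel we assume that for every $z\in\partial\Omega$ there is a translation invariant kernel $K_z$ satisfying \eqref{eq:K} with
\begin{align}\label{eq:Kz}
|K(x,y)-K_z(x,y)|\le\omega(r)|x-y|^{-n-2s}\qquad\text{for } x,y\in B_r(z),\ r\le r_0.
\end{align}
This asks for continuity at boundary points only. It follows from the more familiar condition
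\begin{align}\label{eq:Kcont}
|K(x+h,y+h)-K(x,y)|\le\omega(|h|)|x-y|^{-n-2s}\qquad\text{for }x,y\in\mathcal A,\ h\in B_1.
\end{align}
Indeed, \eqref{eq:Kcont} gives \eqref{eq:Kz} at every point $z$ with $B_{r_0}(z)\subset\mathcal A$, for the frozen kernel $K_z(x,y)=\frac12[K(z+x-y,z)+K(z+y-x,z)]$.

\subsection{Two-sided Green function estimates}

Let $G$ be the Green function of $L$ in a bounded open set $\Omega$, and let $d_\Omega=\dist(\cdot,\R^n\setminus\Omega)$. The estimate
\begin{align}\label{eq:green}
G(x,y)\asymp|x-y|^{2s-n}\Big(1\wedge\frac{d_\Omega(x)}{|x-y|}\Big)^s\Big(1\wedge\frac{d_\Omega(y)}{|x-y|}\Big)^s
\end{align}
goes back to \cite{ChSo98,Kul97} for the fractional Laplacian in $C^{1,1}$ domains. Our starting point is the work of Kim and Weidner \cite{KiWe24}. They proved \eqref{eq:green} in $C^{1,\alpha}$ domains for all kernels satisfying \eqref{eq:K} and \eqref{eq:Kcont} with a H\"older modulus. Heat kernel estimates in the same setting followed in \cite{CS25a,SvWe25}.

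The assumption on the domain has since been relaxed for several classes of operators. Grube \cite{Gru24} treated stable operators under Dini-type conditions on the boundary. Cho and Song \cite{CS25a} reached $C^{1,\mathrm{Dini}}$ sets for kernels $a(x,y)|x-y|^{-n-2s}$ with $a$ H\"older continuous at the diagonal. In \cite{CS25b} they showed that this class of sets is optimal for stable operators. Grube and Ros-Oton \cite{GrRo26} proved $C^s$ regularity and a Hopf lemma for very general translation invariant operators when $\int_0^1\omega(t)^s\frac{\mathrm dt}t<\infty$. Each of these works assumes that the kernel is translation invariant or satisfies a H\"older condition. For second order equations, Dini continuous coefficients are known to suffice \cite{GrWi82,Anc97}.

Our first result is the nonlocal counterpart of this fact.

\begin{theorem}\label{thm:dini}
Let $\omega$ be a Dini modulus, let $\Omega$ be a bounded $C^{1,\omega}$ domain, and let $K$ satisfy \eqref{eq:K} and \eqref{eq:Kz}. Then \eqref{eq:green} holds for all $x\ne y$ in $\Omega$, with constants depending only on $n,s,\lambda,\Lambda,\omega,r_0$, and $\diam\Omega$.
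\end{theorem}

This contains \cite[Theorem 1.1]{KiWe24}. The kernels $K_z$ need not be homogeneous or continuous, and $K$ may be discontinuous at every point of $\Omega$.

\subsection{Green function estimates beyond the Dini condition}

Without the Dini condition, \eqref{eq:green} needs a correction. We identify it in two situations. In each of them we attach two functions $\psi_z,M_z$, vanishing outside $\Omega$, to every $z\in\partial\Omega$.

\begin{itemize}
\item[(a)] \emph{General kernels.} Assume that $\Omega$ is a $C^{1,\omega_0}$ domain for some Dini modulus $\omega_0$. Let $G_z$ be the Green function of $K_z$ in $\Omega$, and set
\[
\psi_z=\int_\Omega G_z(\cdot,y)\d y,\qquad M_z=\lim_{\Omega\ni x\to z}\frac{G_z(x,\cdot)}{\psi_z(x)}.
\]
The limit exists by Lemma \ref{lem:exp}.
\item[(b)] \emph{General domains.} Assume that $K_z=a_zK_\circ$ with numbers $a_z>0$. This covers $K=aK_\circ$ for continuous $a$. Set
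\[
\psi_z=d_\Omega^s,\qquad M_z=\frac{\kappa}{a_z}\frac{d_\Omega^s}{|\cdot-z|^n},\qquad\kappa=\frac{\Gamma(n/2)}{\pi^{n/2}\,s\,\Gamma(s)^2}.
\]
\end{itemize}
Given $x\in\Omega$ and $R>0$, choose a boundary point $z$ nearest to $x$. Define $\Theta=\Theta_\Omega+\Theta_K$ by
\begin{align*}
\Theta_\Omega(x,R)&=\frac{2s}{|\Sph^{n-1}|}\int_{B_R(x)\setminus\Omega}\frac{\mathrm dy}{|x-y|^n},\\
\Theta_K(x,R)&=\iint_{Z}(\psi_z(\xi)-\psi_z(\xi'))(M_z(\xi)-M_z(\xi'))(K-K_z)(\xi,\xi')\d\xi\d\xi',
\end{align*}
where $Z=\{(\xi,\xi'):d_\Omega(x)<|\xi-z|\vee|\xi'-z|\le R\}$.

\begin{theorem}\label{thm:square}
Let $\omega$ be any modulus, let $\Omega$ be a bounded $C^{1,\omega}$ domain, and let $K$ satisfy \eqref{eq:K} and \eqref{eq:Kz}. Assume \textup{(a)} or \textup{(b)}. Then, for $x\neq y$ in $\Omega$ and $r=|x-y|$,
\begin{align}\label{eq:square}
\Big|\log\frac{G(x,y)}{r^{2s-n}}+\Theta(x,r)+\Theta(y,r)\Big|\le C+C\int_{d_\Omega(x)\wedge d_\Omega(y)\wedge r}^r\omega(t)^2\frac{\mathrm dt}t,
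\end{align}
where $C$ depends only on $n,s,\lambda,\Lambda,\omega,r_0,\diam\Omega$, and in case \textup{(a)} on $\omega_0$. If $\omega$ is square Dini, then
\begin{align}\label{eq:corrected}
G(x,y)\asymp|x-y|^{2s-n}e^{-\Theta(x,|x-y|)}e^{-\Theta(y,|x-y|)},
\end{align}
and \eqref{eq:green} holds if and only if $\Theta(x,R)-s\log(R/d_\Omega(x))$ is bounded for $x\in\Omega$ and $d_\Omega(x)\le R\le\diam\Omega$.
\end{theorem}

For the fractional Laplacian, $\Theta_K=0$ and the estimate is purely geometric. For example, suppose that $n\ge2$, that $\partial\Omega$ is smooth away from $0$, and that $\phi(y')=\theta|y'|/\log(1/|y'|)$ near $0$. Then \eqref{eq:corrected} and Lemma \ref{lem:geom} give, for fixed $y$ and small $t$,
\[
G(te_n,y)\asymp t^s\big(\log\tfrac1t\big)^{-2s\theta|\Sph^{n-2}|/|\Sph^{n-1}|}.
\]

Asymptotic formulas with a linear main term and a quadratic error are classical for local problems. See Warschawski \cite{War42} for conformal maps and Kozlov and Maz'ya \cite{KoMa03} for elliptic equations. We know of no earlier nonlocal result of this kind, even for $(-\Delta)^s$. The integral $\Theta_\Omega$ also appears in the theory of the logarithmic Laplacian \cite{ChWe19}. We do not obtain a formula when both (a) and (b) fail.

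Both integrability conditions are optimal, for every modulus.

\begin{theorem}\label{thm:sharp}
Let $\omega$ be a modulus.
\begin{itemize}
\item[(i)] Suppose that $\omega$ is not Dini, and let $\Omega$ be any bounded smooth domain. There are kernels $K_\pm$ satisfying \eqref{eq:K}, and \eqref{eq:Kcont} with $\mathcal A=\R^n$, whose Green functions satisfy
\[
\frac{G_+(x,y)}{d_\Omega^s(x)}\to0,\qquad\frac{G_-(x,y)}{d_\Omega^s(x)}\to\infty\qquad\text{as }d_\Omega(x)\to0
\]
for every $y\in\Omega$. The same limits hold for the solutions of $L_\pm u=1$ in $\Omega$ with $u=0$ outside $\Omega$.
\item[(ii)] Suppose that $\omega$ is not square Dini. There are a bounded smooth domain and a kernel as in Theorem \ref{thm:square}\textup{(b)} for which, along a sequence of pairs $(x,y)$, the two sides of \eqref{eq:square} are comparable and tend to infinity. In particular, \eqref{eq:corrected} fails.
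\end{itemize}
\end{theorem}

\subsection{Optimal boundary regularity}

Our method also extends the localized $C^s$ estimate and the Hopf lemma of \cite[Theorem 1.6]{KiWe24} to the Dini setting. In addition, the constant in the Hopf lemma becomes independent of the solution. We write $\Omega_r(x_0)=\Omega\cap B_r(x_0)$, $\Omega_r=\Omega_r(0)$, and $\|u\|_{L^1_{2s}}=\int|u(y)|(1+|y|)^{-n-2s}\d y$.

\begin{theorem}\label{thm:Cs}
Let $\omega$ be a Dini modulus and let $\Omega$ be open with $0\in\partial\Omega$. Assume \eqref{eq:dom} at every $z\in\partial\Omega\cap B_1$, and let $K$ satisfy \eqref{eq:K}, and \eqref{eq:Kcont} with $\mathcal A=B_1$. Let $d_\Omega^{s-p}f\in L^q(\Omega_1)$, where $p\in(0,s]$ and $q\in(\frac np,\infty]$. If $Lu=f$ in $\Omega_1$ and $u=0$ in $B_1\setminus\Omega$, then
\[
\|u\|_{C^s(\overline{B_{1/2}})}\le C\big(\|u\|_{L^1_{2s}}+\|d_\Omega^{s-p}f\|_{L^q(\Omega_1)}\big).
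\]
If in addition $u\ge0$ in $\R^n$ and $f\ge0$, then $u\ge C^{-1}\|u\|_{L^1_{2s}}\,d_\Omega^s$ in $\Omega_{1/2}$. Here $C=C(n,s,\lambda,\Lambda,\omega,r_0,p,q)$.
\end{theorem}

By Theorem \ref{thm:sharp}(i), neither conclusion holds for a modulus that is not Dini.

\subsection{Strategy of the proof}

The proof in \cite{KiWe24} is a higher order Campanato iteration at the boundary. We argue by duality instead, and do not use the main theorems of that paper.

\subsubsection{Reduction to one function}
In any bounded open set, $G$ factorizes in terms of a normalized local torsion function $P(x,r)$. Such factorizations, and the boundary Harnack principle behind them, are known from probabilistic potential theory \cite{BKK08,BGR10,CaCh24,CS25a}. We include a short variational proof. All our theorems then become statements about $P$.

\subsubsection{The Dini case}
We bend the half-space solution of Ros-Oton and Weidner \cite{RoWe24} so that it vanishes outside $\Omega$. The resulting function is not a barrier, but at scale $r$ it solves the equation up to an error of size $\omega(r)$ in $H^{-s}$. Pairing this error with a Green potential gives a Gronwall inequality for $P$, which yields the upper and the lower bound together.

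\subsubsection{Beyond the Dini case}
At each dyadic scale, the solution is a multiple of a fixed profile, up to a relative error of order $\omega$. Testing with the Martin kernel determines the ratio of consecutive multiples up to order $\omega^2$. This is in the spirit of asymptotic integration for ordinary differential equations \cite{HaWi55} and of \cite{KoMa03}. In case (b) we first flatten the boundary, and evaluate the contribution of the flattening by a Hadamard-type formula.

\subsection{Outline}
Sections \ref{sec:prelim} and \ref{sec:aux} contain notation, known estimates, and the factorization. The error of the bent half-space solution is estimated in Section \ref{sec:freeze}, and Theorem \ref{thm:Cs} is proved in Section \ref{sec:Cs}. Section \ref{sec:second} develops the second order expansion. We prove Theorems \ref{thm:dini} and \ref{thm:square} in Section \ref{sec:green}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

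\section{Preliminaries}\label{sec:prelim}

The constants $c,C>0$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on the data listed in the theorem being proved. We write $H=\{y_n>0\}$. We fix a smooth radial function $\eta$ with $\1_{B_1}\le\eta\le\1_{B_{3/2}}$ and set $\eta_r=\eta(\cdot/r)$.

\subsection{Function spaces and weak solutions}

Inside double integrals, $\delta u$ stands for $u(x)-u(y)$. For a symmetric kernel $N$ and a set $A$, let
\[
\cE^N(u,v)=\iint\delta u\,\delta v\,N,\qquad[u]_A^2=\iint_{A\times A}\frac{|\delta u|^2}{|x-y|^{n+2s}},\qquad[u]=[u]_{\R^n},
\]
and $\cE=\cE^K$. For open $D$, let $X(D)$ be the Hilbert space of all $u\in L^{2n/(n-2s)}(\R^n)$ with $[u]<\infty$ and $u=0$ a.e.\ outside $D$.

Let $U$ be open. We say that \emph{$Lu=F$ in $D\cap U$ and $u=0$ in $U\setminus D$} if $u\in H^s_{\rm loc}(U)\cap L^1_{2s}$ vanishes a.e.\ in $U\setminus D$ and $\cE(u,\varphi)=\int F\varphi$ for all $\varphi\in X(D)$ with compact support in $U$. In $D\cap U$ we use the continuous representative of $u$. We write $G_DF$ for the solution in $X(D)$ of $Lu=F$ in $D$. For bounded $D$, the \emph{torsion function} is $T_D=G_D1$.

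We measure functions at scale $r$ by
\begin{align*}
\|u\|_{r,x_0}&=r^{2s}\int\frac{|u(y)|\d y}{(r+|y-x_0|)^{n+2s}},\\
E(u;r,x_0)&=r^{-\frac n2}[u]_{B_{2r}(x_0)}+r^{\frac s2}\int\frac{|u(y)|\d y}{(r+|y-x_0|)^{n+\frac{3s}2}},
\end{align*}
and omit $x_0$ when it is $0$. The first quantity changes by a bounded factor if $r$ does, or if $x_0$ moves by $O(r)$. By the definitions and the Sobolev inequality,
\begin{align}\label{eq:E}
r^{-s}\|u\|_{r,x_0}\le E(u;r,x_0),\qquad E(w;r,x_0)\le Cr^{-n/2}[w]\quad\text{for }w\in X(\R^n).
\end{align}
Let $\zeta$ be supported in a ball of radius $2r$, with $|\zeta|+r|\nabla\zeta|\le C$. If $A$ contains the $r/8$-neighborhood of $\supp\zeta$, then
\begin{align}\label{eq:cut}
[\zeta u]\le C[u]_A+Cr^{-s}\|u\|_{L^2(A)},\qquad[\zeta w]\le C[w]\quad\text{for }w\in X(\R^n).
\end{align}

\subsection{Localization}\label{sec:loc}

We call a function $\omega>0$ on $(0,\infty)$ \emph{admissible} if it is bounded and nondecreasing and $t^{-s/4}\omega(t)$ is nonincreasing. Given a modulus $\omega$, decrease $r_0$ until $\omega(r_0)\le 1$ is small. Let $\omega_1=\omega$ on $[0,r_0)$ and $\omega_1=1+\Lambda$ on $[r_0,\infty)$, and put $\bar\omega(t)=\sup_{\theta\ge1}\theta^{-s/4}\omega_1(\theta t)$. Then $\bar\omega$ is admissible and $\bar\omega(0+)=0$. For $k=1,2$ we have $\bar\omega(t)^k\le C\sum_{i\ge0}2^{-is/4}\omega_1(2^it)^k$, so
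\[
\int_d^R\bar\omega(t)^k\frac{\mathrm dt}t\le C+C\int_d^R\omega(t)^k\frac{\mathrm dt}t\qquad\text{for }0<d\le R\le C.
\]
Hence in Sections \ref{sec:freeze}--\ref{sec:green} we may replace $\omega$ by a constant multiple of $\bar\omega$. In the coordinates of \eqref{eq:dom}, with $K_0=K_z$, we then have
\begin{align}\label{eq:S1}
|K(x,y)-K_0(x,y)|\le\omega(|x|\vee|y|)\,|x-y|^{-n-2s}\qquad\text{for all }x,y\in\R^n.
\end{align}
For statements that involve $\Omega$ only near $z$, we may also multiply $\phi$ by a cutoff function and assume that
\begin{align}\label{eq:S2}
\Omega=\{y_n>\phi(y')\},\qquad\phi(0)=0,\qquad|\nabla\phi(y')|\le1\wedge\omega(|y'|).
\end{align}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:N}
Let $\omega$ be admissible, possibly constant, and let $N$ be symmetric with $|N(x,y)|\le\omega(|x-x_0|\vee|y-x_0|)|x-y|^{-n-2s}$. Then
\[
|\cE^N(v,\varphi)|\le C\omega(r)\,r^{n/2}E(v;r,x_0)\,[\varphi]\qquad\text{for all }\varphi\in X(B_{3r/2}(x_0)).
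\]
\end{lemma}

\begin{proof}
Let $x_0=0$. The pairs in $B_{2r}\times B_{2r}$ contribute at most $\omega(2r)[v]_{B_{2r}}[\varphi]$. Since $\omega(|y|)\le\omega(r)(|y|/r)^{s/2}$ for $|y|\ge r$, the other pairs contribute at most
\[
C\omega(r)r^{-s/2}\int_{B_{3r/2}}|\varphi(x)|\int_{\R^n\setminus B_{2r}}\frac{|v(x)|+|v(y)|}{|y|^{n+3s/2}}\d y\d x.
\]
We conclude with the Poincar\'e inequalities $\|\varphi\|_{L^2}\le Cr^s[\varphi]$ and $\|v\|_{L^2(B_{2r})}\le Cr^{n/2+s}E(v;r)$.
\end{proof}

For $k\in\mathbb Z$ let $\Sigma_k=\{2^{k-1}<|y|\le2^k\}$, $A_k=\Sigma_{k-1}\cup\Sigma_k\cup\Sigma_{k+1}$, and
\[
\langle u\rangle_k=\|u\|_{L^\infty(A_k)}+2^{k(s-n/2)}[u]_{A_k}.
\]
We say that a pair $(x,y)$ \emph{straddles} $\rho$ if $|x|\wedge|y|\le16\rho$ and $|x|\vee|y|\ge\rho/16$.

\begin{lemma}\label{lem:dyadic}
If $\langle u\rangle_k\le\alpha2^{ks}$ and $\langle v\rangle_k\le\alpha'2^{k(s-n)}$ for all $k\le j$, then
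\[
\iint_{\Sigma_i\times\Sigma_j}\frac{|\delta u||\delta v|}{|x-y|^{n+2s}}\le C\alpha\alpha'2^{-s(j-i)}\qquad\text{for }i\le j.
\]
If the bounds hold for all $k$, the integral over the pairs that straddle a given $\rho$ is at most $C\alpha\alpha'$.
\end{lemma}

\begin{proof}
For $i\ge j-1$, use the Cauchy--Schwarz inequality on $A_j\times A_j$. For $i\le j-2$, use $|\delta u|\le2\alpha2^{js}$, $|\delta v|\le2\alpha'2^{i(s-n)}$, and $|x-y|\ge2^{j-2}$. The last claim follows by summation.
\end{proof}

\section{Auxiliary results for weak solutions}\label{sec:aux}

In this section $\Omega$ is any open set and $K$ only satisfies \eqref{eq:K}.

\subsection{Known results}

We use the comparison principle and the following facts.

\begin{itemize}
\item[(F1)] \emph{Local boundedness and Caccioppoli inequality} (\cite{KKP16}, \cite[Lemmas 3.3 and 3.4]{KiWe24}). If $Lu=F$ in $\Omega_r(x_0)$, $u=0$ in $B_r(x_0)\setminus\Omega$, and $q>\frac n{2s}$, then
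\[
\|u\|_{L^\infty(B_{r/2}(x_0))}+r^{s-\frac n2}[u]_{B_{r/2}(x_0)}\le C\|u\|_{r,x_0}+Cr^{2s-\frac nq}\|F\|_{L^q(\Omega_r(x_0))}.
\]
The constant does not depend on $\Omega$, since the proofs only test with cutoffs of $(\pm u-k)_+$, $k\ge0$. By covering, we also use this estimate on annuli.
\item[(F2)] \emph{Weak Harnack inequality} (\cite{DKP14,KaWe24}). If $u\ge0$ in $\R^n$ and $Lu\ge0$ in $B_r(x_0)$, then $u\ge c\|u\|_{r,x_0}$ in $B_{r/2}(x_0)$.
\item[(F3)] \emph{Interior regularity} (\cite[Theorem 2.4.3]{FeRo24} and (F1)). Fix $\beta\in(s,1\wedge\frac{3s}2)$. If $K$ is translation invariant and $Lu=0$ in $B_r(x_0)$, then $[u]_{C^\beta(B_{r/2}(x_0))}\le Cr^{-\beta}\|u\|_{r,x_0}$.
\item[(F4)] \emph{Half-space solution} (\cite[Theorem 1.4]{RoWe24}). If $K$ is translation invariant, there is a continuous function $b$ on $\R$ with $b(t)\asymp t_+^s$ such that $b(y_n)\in H^s_{\rm loc}(\R^n)$ and $L(b(y_n))=0$ in $H$. It is unique up to a factor. It is nondecreasing, being a limit of nondecreasing functions by \cite[Lemma 3.1 and Proposition 3.2]{GrRo26}.
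\item[(F5)] \emph{Green function} (\cite{KKL23}, \cite[Lemma 9.2]{KiWe24}). If $\Omega$ is bounded, there is a symmetric $G\ge0$, vanishing outside $\Omega\times\Omega$, with $G_\Omega F(y)=\int G(x,y)F(x)\d x$ for bounded $F$. Moreover, $LG(\cdot,y)=0$ in $\Omega_r(x_0)$ whenever $|x_0-y|\ge2r$.
\end{itemize}

Two bounds for torsion functions follow:
\begin{align}\label{eq:T}
T_D+r^{s-n/2}[T_D]\le Cr^{2s}\ \text{ if }D\subset B_r(x_0),\qquad T_{B_r}\ge cr^{2s}\ \text{ in }B_{r/2}.
\end{align}
For the first, test the equation with $T_D$ and use \eqref{eq:E} and (F1). For the second, note that $\int T_{B_r}=\cE(T_{B_r},T_{B_r})\ge(\int\varphi)^2/\cE(\varphi,\varphi)\ge cr^{n+2s}$ with $\varphi=\eta_{r/2}$, and use (F2).

\subsection{Comparison with the torsion function}

\begin{lemma}\label{lem:upper}
If $Lu=F$ in $\Omega_r(x_0)$ and $u=0$ in $B_r(x_0)\setminus\Omega$, then
\[
|u|\le C\big(r^{-2s}\|u\|_{r,x_0}+\|F\|_{L^\infty}\big)\,T_{\Omega_r(x_0)}\qquad\text{in }\Omega_{r/2}(x_0).
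\]
\end{lemma}

\begin{proof}
We may assume that $x_0=0$, $r=1$, and $\|u\|_{1,0}+\|F\|_{L^\infty}\le1$. Let $f\ge0$ be bounded and supported in $\Omega_{1/2}$, and let $g=G_{\Omega_1}f\ge0$. Then $\int g=\int fT_{\Omega_1}$. Take $\zeta\in C_c^\infty(B_{3/4})$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_{5/8}$. We have
\[
\int fu=\cE(g,\zeta u)=\cE(u,\zeta g)+\iint\delta\zeta\,\big(g(x)u(y)-g(y)u(x)\big)K.
\]
The first term on the right equals $\int F\zeta g$ and is bounded by $\int g$. The pairs with $|x-y|\ge\frac1{16}$ contribute at most $C\int g$ to the second term.

If $|x-y|<\frac1{16}$ and $\delta\zeta\ne0$, both points lie in $A=B_{13/16}\setminus B_{9/16}$. Since $Lg=0$ in $\Omega_1\setminus\overline{B_{1/2}}$, (F1) gives
\[
\|g\|_{L^\infty(A)}+[g]_A\le C\int g,\qquad\|u\|_{L^\infty(A)}+[u]_A\le C.
\]
Write $g(x)u(y)-g(y)u(x)=u(y)\delta g-g(y)\delta u$. By the Cauchy--Schwarz inequality, these pairs also contribute at most $C\int g$. Thus $|\int fu|\le C\int fT_{\Omega_1}$ for every such $f$.
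\end{proof}

Let $D$ be bounded and open, let $u\in L^1_{2s}$ belong to $H^s$ near $\overline D$, and let $\dist(A,D)>0$. Then, in the weak sense,
\begin{align}\label{eq:trunc}
L(u\1_{\R^n\setminus A})=Lu+2\int_Au(y)K(\cdot,y)\d y\qquad\text{in }D.
\end{align}
The comparison principle therefore gives the following lower bound.

\begin{lemma}\label{lem:lower}
In this situation, assume that $u\ge0$ in $\R^n$, $Lu\ge0$ in $D$, and $\diam(A\cup D)\le r$. Then $u\ge2\lambda r^{-n-2s}\big(\int_Au\big)T_D$ in $D$.
\end{lemma}

\subsection{Factorization of the Green function}

For $x\in\Omega$ and $r>0$ we define
\[
P(x,r)=r^{-2s}\,T_{\Omega_r(x)}(x).
\]
This quantity increases with $\Omega$.

\begin{lemma}\label{lem:P}
Let $x\in\Omega$ and $d=d_\Omega(x)$.
\begin{itemize}
\item[(i)] $P(x,r)\le C$ for all $r$, and $P(x,r)\ge c$ for $r\le d$.
\item[(ii)] $P(x,r)\asymp P(x,r')$ if $r\le r'\le4r$, and $T_{\Omega_r(x_0)}(x)\asymp r^{2s}P(x,r)$ if $|x-x_0|\le r/2$.
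\item[(iii)] $P(y,r)\asymp P(x,r)$ for $y\in B_{d/2}(x)$.
\item[(iv)] Let $F_{r,x_0}=r^{2s}(r+|\cdot-x_0|)^{-n-2s}$. Then $G_\Omega F_{r,x_0}(x)\le Cr^{2s-n}P(x,r)$ for all $x_0$ and $r$. Consequently, if $D\subset\Omega$ is open and $f\ge0$ is bounded with compact support in $D$, then
\[
\|G_Df\|_{r,x_0}\le Cr^{2s-n}\int f\,P(\cdot,r).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is \eqref{eq:T}. The first claim in (ii) follows from comparison and from Lemma \ref{lem:upper} applied to $T_{\Omega_{r'}(x)}$. The second follows since $\Omega_{r/2}(x)\subset\Omega_r(x_0)\subset\Omega_{2r}(x)$.

In (iii), both sides are comparable to $1$ if $r\le d$. Otherwise $T=T_{\Omega_r(x)}$ satisfies $\|T\|_{d,x}\ge cd^{2s}$ by \eqref{eq:T}. Then (F1) and (F2) give $T\asymp\|T\|_{d,x}$ in $B_{d/2}(x)$, and we use (ii).

For (iv), let $v=G_\Omega F_{r,x_0}$. Then $[v]\le C\|F_{r,x_0}\|_{L^{2n/(n+2s)}}\le Cr^{s-n/2}$, so $\|v\|_{r,x}\le Cr^{2s-n}$ by \eqref{eq:E}. As $F_{r,x_0}\le r^{-n}$, Lemma \ref{lem:upper} gives the first claim. Finally, $\|G_Df\|_{r,x_0}=\int f\,G_DF_{r,x_0}\le\int fv$.
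\end{proof}

\begin{proposition}\label{prop:fact}
If $\Omega$ is bounded, $x\ne y$ are in $\Omega$, and $r=|x-y|$, then
\[
G(x,y)\asymp r^{2s-n}P(x,r)P(y,r).
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:upper} in $B_{r/2}(x)$ gives $G(x,y)\le C\|G(\cdot,y)\|_{r,x}P(x,r)$. Since $\|G(\cdot,y)\|_{r,x}=G_\Omega F_{r,x}(y)$, the upper bound follows from Lemma \ref{lem:P}(iv). For the lower bound, apply Lemma \ref{lem:lower} with $D=\Omega_{r/4}(x)$ and $A=B_{r/4}(y)$, and note that $\int_AG(\cdot,y)=G_\Omega\1_A(y)\ge T_{\Omega\cap A}(y)$.
\end{proof}

\section{A freezing estimate}\label{sec:freeze}

Assume \eqref{eq:S1} and \eqref{eq:S2} with $\omega$ admissible. Let $L_0$ and $\cE_0$ be the operator and the form of $K_0$, and let $b$ be its half-space solution from (F4). We first claim that
\begin{align}\label{eq:bprime}
|b'(t)|\le Ct^{s-1},\qquad[b']_{C^\beta([t,2t])}\le Ct^{s-1-\beta}\qquad\text{for }t>0.
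\end{align}
Indeed, $b_\eps=(b(\cdot+\eps)-b)/\eps$ is nonnegative and $\int_{-\infty}^\rho b_\eps\le b(\rho+\eps)$. Summing over dyadic $\rho\ge t$ gives $\|b_\eps(y_n)\|_{t,te_n}\le Ct^{s-1}$ for $\eps\le t$. Since $b_\eps(y_n)$ is $L_0$-harmonic in $H$, we may apply (F1) and (F3) and let $\eps\to0$.

\begin{lemma}\label{lem:freeze}
Let $\tilde b(y)=b(y_n-\phi(y'))$. For all $r>0$ and $\varphi\in X(\Omega_r)$,
\[
|\cE(\tilde b,\varphi)|\le C\omega(r)\,r^{n/2}[\varphi].
\]
\end{lemma}

\begin{proof}
By (F1) we have $E(b(y_n);r)\le C$ for all $r$. A bi-Lipschitz change of variables gives $E(\tilde b;r)\le C$. Thus Lemma \ref{lem:N} yields the claim for $\cE^{K-K_0}$, and it remains to treat $\cE_0$. After translating $\varphi$ upwards and mollifying, we may assume that $\varphi\in C_c^\infty(\Omega_{3r/2})$.

Take a Whitney covering of $\Omega$ by balls $B_{\ell_i}(x_i)$, where $\ell_i=d_\Omega(x_i)/20$ and the doubled balls have bounded overlap. Let $(\chi_i)$ be a subordinate partition of unity with $|\nabla\chi_i|\le C/\ell_i$. Only the balls that meet $B_{3r/2}$ matter. They satisfy $|x_i|\le2r$, $\ell_i\le r$, and $\sum\ell_i^n\le Cr^n$. By \eqref{eq:cut} and the Hardy inequality \cite[Lemma 2.4]{KiWe24},
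\begin{align}\label{eq:hardy}
\sum_i[\chi_i\varphi]^2\le C[\varphi]^2+C\int_\Omega\varphi^2d_\Omega^{-2s}\le C[\varphi]^2.
\end{align}

Put $t(y)=y_n-\phi(y')$, $t_i(y)=y_n-\phi(x_i')$, and $v_i=b(t)-b(t_i)$. The function $b(t_i)$ is $L_0$-harmonic in $\{t_i>0\}\supset B_{2\ell_i}(x_i)$. Hence $\cE_0(\tilde b,\chi_i\varphi)=\cE_0(v_i,\chi_i\varphi)$. We claim that
\begin{align}\label{eq:vi}
E(v_i;\ell_i,x_i)\le C\omega(r).
\end{align}

In $B_{2\ell_i}(x_i)$ we have $t\asymp t_i\asymp\ell_i$ and $|t-t_i|+\ell_i|\nabla(t-t_i)|\le C\omega(r)\ell_i$. Write $v_i=(t-t_i)\int_0^1b'(t_i+\theta(t-t_i))\d\theta$. By \eqref{eq:bprime}, the $C^\beta$ seminorm of $v_i$ in this ball is at most $C\omega(r)\ell_i^{s-\beta}$. Since $\beta>s$, we obtain $[v_i]_{B_{2\ell_i}(x_i)}\le C\omega(r)\ell_i^{n/2}$.

Next, let $\rho=2^k\ell_i$ with $k\ge0$. In $B_\rho(x_i)$ we have $|t-t_i|\le\eps:=\omega(2r+\rho)\rho$. As $b$ is monotone, $|v_i|\le b(t_i+\eps)-b(t_i-\eps)$ there. Integrating first in $y_n$, we get
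\[
\int_{B_\rho(x_i)}|v_i|\le C\rho^{n-1}\eps\,b(C\rho)\le C2^{ks/4}\omega(r)\rho^{n+s}.
\]
The integral term in $E(v_i;\ell_i,x_i)$ is therefore at most $C\omega(r)\sum_k2^{-ks/4}$. This proves \eqref{eq:vi}.

Lemma \ref{lem:N} with $N=K_0$ now gives $|\cE_0(\tilde b,\chi_i\varphi)|\le C\omega(r)\ell_i^{n/2}[\chi_i\varphi]$. We sum over $i$ and use the Cauchy--Schwarz inequality and \eqref{eq:hardy}.
\end{proof}

\section{Optimal boundary regularity and the Hopf lemma}\label{sec:Cs}

\subsection{Boundary decay under the Dini condition}

\begin{proposition}\label{prop:dini}
Assume \eqref{eq:S1} and \eqref{eq:S2} with $\omega$ admissible and Dini. There is $R_0>0$ such that, if $x=de_n$ and $B_d(x)\subset\Omega$, then
\[
P(x,R)\asymp(d/R)^s\qquad\text{for }d\le R\le R_0.
\]
\end{proposition}

\begin{proof}
Let $\rho_k=2^{k+2}d$ and $a_k=(\rho_k/d)^sP(x,\rho_k)$ for $k\ge0$. By Lemma \ref{lem:P}, it suffices to show that $a_k\asymp1$ whenever $\rho_k\le R_0$. Fix such a $k$ and let $R=\rho_k$. Let $f=|B|^{-1}\1_B$ with $B=B_{d/2}(x)$, and let $g=G_{\Omega_R}f$.

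Define $w\in X(\Omega_R)$ by $\cE(w,\varphi)=\cE(\tilde b,\varphi)$ for all $\varphi\in X(\Omega_R)$. Then $v=\tilde b-w$ solves $Lv=0$ in $\Omega_R$ and equals $\tilde b$ elsewhere, so $v\ge0$. Lemma \ref{lem:freeze} gives $[w]\le CR^{n/2}$, and hence $\|v\|_R\le CR^s$. By Lemma \ref{lem:upper}, and by Lemma \ref{lem:lower} with $A=B_{3R}\setminus B_{2R}$, we have $v\asymp R^{-s}T_{\Omega_R}$ in $\Omega_{R/2}$. Using Lemma \ref{lem:P}(ii) and (iii), we find
\begin{align}\label{eq:dual}
\int fv\asymp d^sa_k,\qquad\int f\tilde b\asymp d^s,\qquad\int f\tilde b-\int fv=\cE(w,g)=\cE(\tilde b,g).
\end{align}

Let $\zeta_0=\eta_{\rho_0}$ and $\zeta_j=\eta_{\rho_j}-\eta_{\rho_{j-1}}$ for $j\ge1$, so that $g=\sum_{j=0}^k\zeta_jg$. By Lemma \ref{lem:P}(iii) and (iv), $\|g\|_{\rho_j}\le C\rho_j^{s-n}d^sa_j$. For $j\ge1$, the function $f$ vanishes outside $B_{\rho_j/4}$, while $\zeta_j$ vanishes in $B_{\rho_j/2}$. So (F1) for the open set $\Omega_R$, together with \eqref{eq:cut}, gives
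\[
[\zeta_jg]\le C\rho_j^{-n/2}d^sa_j.
\]
The same holds for $j=0$, because $f\le Cd^{-n}$ and $a_0\asymp1$. By Lemma \ref{lem:freeze}, $|\cE(\tilde b,g)|\le Cd^s\sum_{j\le k}\omega(\rho_j)a_j$. Inserting this into \eqref{eq:dual} yields
\[
c-C\sum_{j\le k}\omega(\rho_j)a_j\le a_k\le C+C\sum_{j\le k}\omega(\rho_j)a_j.
\]
The sum $\sum_{\rho_j\le R_0}\omega(\rho_j)\le C\int_0^{2R_0}\omega(t)\frac{\mathrm dt}t$ is as small as we wish if $R_0$ is small. The right inequality then bounds $\max_ka_k$, and the left one gives $a_k\ge c/2$.
\end{proof}

\begin{corollary}\label{cor:dini}
In the setting of Theorem \ref{thm:dini},
\begin{align}\label{eq:Pdini}
P(x,r)\asymp\big(1\wedge d_\Omega(x)/r\big)^s
\end{align}
for $x\in\Omega$ and $r\le\diam\Omega$. In the setting of Theorem \ref{thm:Cs}, \eqref{eq:Pdini} holds for $x\in\Omega_{7/8}$ and $r\le2$.
\end{corollary}

\begin{proof}
Let $R_0$ be small. If $d_\Omega(x)\le r\le R_0$, we localize as in Section \ref{sec:loc} at a boundary point nearest to $x$ and apply Proposition \ref{prop:dini}. The other cases then follow from Lemma \ref{lem:P}(i) and (ii).
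\end{proof}

\subsection{Regularity up to the boundary}

\begin{proof}[Proof of Theorem \ref{thm:Cs}]
In Steps 1 and 2 we normalize $\|u\|_{L^1_{2s}}+\|d_\Omega^{s-p}f\|_{L^q(\Omega_1)}\le1$.

\emph{Step 1: boundary growth.} Let $D=\Omega_{7/8}$. By Proposition \ref{prop:fact} and Corollary \ref{cor:dini}, the Green function of $D$ is at most $Cd_\Omega^s(x)d_\Omega^{s-p}(y)|x-y|^{p-n}$. Since $q>n/p$, H\"older's inequality gives $G_D(|f|\wedge k)\le Cd_\Omega^s$ for all $k$. The energies of these functions are bounded by $C\int_D|f|d_\Omega^s\le C$. Hence $f$ acts continuously on $X(D)$ and $|G_Df|\le Cd_\Omega^s$. Applying Lemma \ref{lem:upper} to $u-G_Df$ in balls of radius $1/8$, we obtain
\begin{align}\label{eq:growth}
|u|\le Cd_\Omega^s\qquad\text{in }B_{3/4}.
\end{align}

\emph{Step 2: interior estimate.} Let $\bar u=u\1_{B_{3/4}}$. By \eqref{eq:trunc}, $L\bar u=\bar f$ in $\Omega_{5/8}$ with $|\bar f-f|\le C$. Fix $x_0\in\Omega_{9/16}$ and let $\rho=d_\Omega(x_0)/100$. For $r\le\rho$ we have $r^{s-n/q}\|\bar f\|_{L^q(B_{4\rho}(x_0))}\le C\rho^{p-n/q}\le C$. Set $e(r)=\inf_{m\in\R}E(\bar u-m;r,x_0)$. Then $e(\rho)\le C$ by \eqref{eq:growth} and (F1).

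Let $K_0$ be the kernel frozen at $x_0$, and let $r\le\rho$. Define $w\in X(B_r(x_0))$ by
\[
\cE_0(w,\varphi)=\cE_0(\bar u,\varphi)=\int\bar f\varphi-\cE^{K-K_0}(\bar u-m,\varphi)\qquad\text{for }\varphi\in X(B_r(x_0)).
\]
Lemma \ref{lem:N} and the Sobolev inequality give $[w]\le Cr^{n/2}(1+\omega(r)e(r))$. The function $v=\bar u-m-w$ is $L_0$-harmonic in $B_r(x_0)$. By (F1), (F3), and $s<\beta<3s/2$, it satisfies $E(v-v(x_0);\theta r,x_0)\le C\theta^{\beta-s}E(v;r,x_0)$ for $\theta\le1/4$. With \eqref{eq:E} we get
\[
e(\theta r)\le C\theta^{\beta-s}e(r)+C\theta^{-n/2}\big(1+\omega(r)e(r)\big).
\]
Choose first $\theta$ and then $r_*$ so small that $e(\theta r)\le\frac12e(r)+C$ for $r\le\rho\wedge r_*$. Iteration gives $e(r)\le C$ for all $r\le\rho$.

By the Poincar\'e inequality, the mean oscillation of $\bar u$ on $B_r(x_0)$ is at most $Cr^s$ for $r\le\rho$. For $r>\rho$, and for centers in $B_{9/16}\setminus\Omega$, the same bound follows from \eqref{eq:growth}. Campanato's characterization of $C^s$ gives the first claim.

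\emph{Step 3: Hopf lemma.} By \eqref{eq:dom} there is a ball $B_{4\rho_*}(x_*)\subset\Omega_{1/2}$ with $\rho_*\ge c$. By (F2), $u\ge c\|u\|_{L^1_{2s}}$ in $\Omega_{1/2}\cap\{d_\Omega\ge\rho_*\}$. For $x\in\Omega_{1/2}$ with $d_\Omega(x)<\rho_*$, we apply Lemma \ref{lem:lower} with $D=\Omega_{\rho_*}(x)$ and $A=B_{\rho_*}(x_*)$. This gives $u(x)\ge c\|u\|_{L^1_{2s}}P(x,\rho_*)$, and \eqref{eq:Pdini} finishes the proof.
\end{proof}

\section{Second order perturbation theory}\label{sec:second}

We perturb one of the following reference configurations.
\begin{itemize}
\item[(A)] $D$ is a bounded $C^{1,\omega_0}$ domain with $\omega_0$ Dini, $0\in\partial D$, and inner normal $e_n$ at $0$. The kernel $K_0$ is translation invariant and $\psi$ is its torsion function in $D$.
\item[(B)] $D=H$, $K_0=K_\circ$, and $\psi=(y_n)_+^s$.
\end{itemize}
The objects $G,T,P$ associated with $K_0$ carry a superscript $0$. By Corollary \ref{cor:dini} in case (A), and by Proposition \ref{prop:dini} and scaling in case (B), there is $r_*\in(0,1]$ such that
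\begin{align}\label{eq:ref}
\psi\asymp d_D^s,\qquad P^0(y,r)\asymp\Big(1\wedge\frac{d_D(y)}r\Big)^s,\qquad\int_{B_r\setminus B_{r/2}}\psi\ge cr^{n+s}\qquad\text{for }r\le r_*.
\end{align}
The upper bound for $P^0$ holds for all $r$. Moreover $0\le L_0\psi\le1$ in $D$, and (F1) gives $E(\psi;r)\le C$.

\subsection{Boundary expansion and the Martin kernel}

The next lemma follows from the usual oscillation argument for the boundary Harnack principle; compare \cite{Bog97,RoSe19}.

\begin{lemma}\label{lem:exp}
There is $\gamma\in(0,s/2)$ with the following property. Let $r\le r_*$, let $w$ vanish outside $D$ and solve $L_0w=F$ in $D_{r/2}$, and put $\mathcal M=E(w;r)+r^s\|F\|_{L^\infty}$. Then $Q(w)=\lim_{D\ni y\to0}w(y)/\psi(y)$ exists, $|Q(w)|\le C\mathcal M$, and
\[
E(w-Q(w)\psi;\rho)\le C(\rho/r)^\gamma\mathcal M\qquad\text{for }\rho\le r.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:upper} and \eqref{eq:ref}, $|w|\le C\mathcal M\psi$ in $B_{r/4}$. In view of \eqref{eq:trunc}, the function $\bar w=(C'\mathcal M)^{-1}w\1_{B_{r/4}}$, with $C'$ large, satisfies $|\bar w|\le\psi$ in $\R^n$ and $|L_0\bar w|\le r^{-s}$ in $D_{r/8}$.

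For $k\in\mathbb Z$ let $\rho_k=8^{-k}r$ and $\ell_k=2\cdot8^{-\gamma(k-k_0)_+}$, with $\gamma$ and $k_0\ge1$ to be chosen. We construct nested intervals $[\alpha_k^-,\alpha_k^+]$ of length $\ell_k$ that contain the values of $\bar w/\psi$ on $D_{\rho_k}$. For $k\le k_0$ we take $[-1,1]$.

Suppose that the intervals are known up to some $k\ge k_0$, and write $\rho=\rho_k$. One of the functions $\bar w-\alpha_k^-\psi$ and $\alpha_k^+\psi-\bar w$, call it $v$, satisfies $\int_{B_\rho\setminus B_{\rho/2}}v\ge c\ell_k\rho^{n+s}$. We have $v\ge0$ in $B_\rho$. For $i\ge1$ we have $v\ge-(\ell_{k-i}-\ell_k)\psi\ge-(8^{\gamma i}-1)\ell_k\psi$ in $B_{8^i\rho}$. Hence, by \eqref{eq:trunc},
\[
L_0(v\1_{B_{\rho/2}})\ge-Cr^{-s}+\ell_k\rho^{-s}\Big(c-C\sum_{i\ge1}(8^{\gamma i}-1)8^{-si}\Big)\qquad\text{in }D_{\rho/4}.
\]
Since $\ell_k\rho^{-s}\ge8^{k_0s}r^{-s}$, the right-hand side is at least $\frac c2\ell_k\rho^{-s}$ if $\gamma$ is small and $k_0$ is large. By comparison, $v\ge\frac c2\ell_k\rho^{-s}T^0_{D_{\rho/4}}\ge c'\ell_k\psi$ in $D_{\rho/8}$, with $c'$ independent of $\gamma$. We also require $1-8^{-\gamma}\le c'$. This provides the next interval.

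It follows that $Q(w)$ exists, $|Q(w)|\le C\mathcal M$, and $|w-Q(w)\psi|\le C\mathcal M(|y|/r)^\gamma|y|^s$ in $B_{r/4}$. As $\gamma<s/2$, this bounds the integral term in $E(w-Q(w)\psi;\rho)$; the region outside $B_{r/4}$ contributes at most $C(\rho/r)^{s/2}\mathcal M$. The seminorm term is bounded by (F1) if $\rho\le r/8$, and trivially otherwise.
\end{proof}

We define the Martin kernel by $M(y)=Q(G^0(\cdot,y))$ for $y\in D$ and $M=0$ elsewhere. In case (B), Riesz's formula for balls (see \cite{Buc16}) gives in the limit
\[
G^0(x,y)=\frac{\Gamma(n/2)}{4^s\pi^{n/2}\Gamma(s)^2}|x-y|^{2s-n}\int_0^{4x_ny_n/|x-y|^2}\frac{t^{s-1}\d t}{(1+t)^{n/2}},
\]
so that $M(y)=\kappa(y_n)_+^s|y|^{-n}$.

Choose bounded functions $f_\eps\ge0$ with compact support in $D_\eps$ and $\int f_\eps\psi=1$. Then $M_\eps=G^0_Df_\eps$ converges to $M$ pointwise as $\eps\to0$. By Lemma \ref{lem:P}(iv) and \eqref{eq:ref}, $\|M_\eps\|_r\le Cr^{s-n}$ for all $r$. By (F1), $\langle M_\eps\rangle_k\le C2^{k(s-n)}$ as soon as $\eps\le2^{k-4}$. Therefore $M_\eps\rightharpoonup M$ in $H^s_{\rm loc}(\R^n\setminus\{0\})$, and
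\begin{align}\label{eq:psiM}
\langle\psi\rangle_k\le C2^{ks},\qquad\langle M\rangle_k\le C2^{k(s-n)}\qquad\text{for all }k\in\mathbb Z.
\end{align}

\subsection{The iteration}

From now on we write $Z=\{(\xi,\xi'):d<|\xi|\vee|\xi'|\le R\}$ and
\[
\mathcal R=1+\int_d^R\omega(t)^2\frac{\mathrm dt}t.
\]

\begin{proposition}\label{prop:second}
Assume \textup{(A)} or \textup{(B)}. Let $K$ satisfy \eqref{eq:K} and \eqref{eq:S1}, with $\omega$ admissible and $\omega(0+)=0$, and let $P$ refer to $K$ and $D$. There is $R_0>0$ such that, if $x=de_n$, $B_d(x)\subset D$, and $d\le R\le R_0$, then
\[
-\log P(x,R)=s\log\frac Rd+\iint_Z\delta\psi\,\delta M\,(K-K_0)+O(\mathcal R).
\]
\end{proposition}

\begin{proof}
Let $N=K-K_0$, $\rho_k=2^{-k}R$, $\omega_k=\omega(\rho_k)$, and $\tau=\omega(R_0)$. We take $R_0\le r_*$ so small that $\tau$ is small. Define $J$ by $2d\le\rho_J<4d$. If $J$ is below a fixed constant, all terms in the claim are bounded, by Lemmas \ref{lem:P} and \ref{lem:dyadic}. So we assume that $J$ is large. The indices $j,k$ run over $0,\dots,J$.

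\emph{Step 1: decomposition.} Let $h=R^{-s}T_{D_R}$ and $E_j=E(h;\rho_j)$. Put $\zeta_j=\eta_{\rho_j}-\eta_{\rho_{j+1}}$ for $j<J$ and $\zeta_J=\eta_{\rho_J}$, so that $\sum_j\zeta_j=\eta_R$. Define $w_j\in X(D)$ by
\[
\cE_0(w_j,\varphi)=\cE^N(h,\zeta_j\varphi)\qquad\text{for all }\varphi\in X(D).
\]
By Lemma \ref{lem:N} and \eqref{eq:cut}, $[w_j]\le C\omega_j\rho_j^{n/2}E_j$. Hence \eqref{eq:E} gives
\begin{align}\label{eq:w1}
E(w_j;\rho_k)\le C2^{-(j-k)n/2}\omega_jE_j\qquad\text{for }k\le j.
\end{align}
For $j<J$ we have $L_0w_j=0$ in $D_{\rho_j/2}$. By Lemma \ref{lem:exp}, the numbers $Q_j=Q(w_j)$ satisfy
\begin{align}\label{eq:w2}
|Q_j|\le C\omega_jE_j,\qquad E(w_j-Q_j\psi;\rho_k)\le C2^{-\gamma(k-j)}\omega_jE_j\quad\text{for }k>j.
\end{align}
Letting $\eps\to0$ in $\int f_\eps w_j=\cE^N(h,\zeta_jM_\eps)$, we obtain
\begin{align}\label{eq:Qj}
Q_j=\cE^N(h,\zeta_jM).
\end{align}

The function $\bar h=h+\sum_jw_j$ solves $L_0\bar h=R^{-s}$ in $D_R$, and so does $h^0=R^{-s}T^0_{D_R}$. We have $[h]\le CR^{n/2}$ by \eqref{eq:T}. Also $\cE_0(h-h^0,\varphi)=-\cE^N(h,\varphi)$ for $\varphi\in X(D_R)$, and $\cE_0(\sum_jw_j,\varphi)=\cE^N(h,\eta_R\varphi)$ for $\varphi\in X(D)$. Lemma \ref{lem:N} therefore gives $[\bar h-h^0]\le C\tau R^{n/2}$. By Lemma \ref{lem:exp}, $|Q(\bar h-h^0)|\le C\tau$, while $Q(h^0)\asymp1$ by \eqref{eq:ref}. Thus
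\begin{align}\label{eq:w3}
a_0:=Q(\bar h)\asymp1,\qquad E(\bar h-a_0\psi;\rho_k)\le C2^{-\gamma k}.
\end{align}

\emph{Step 2: the recursion.} Define
\[
a_k=a_0-\sum_{j<k}Q_j,\qquad e_k=E(h-a_k\psi;\rho_k),\qquad\mu_k=\cE^N(\psi,\zeta_kM)\quad(k<J).
\]
Then $h-a_k\psi=(\bar h-a_0\psi)-\sum_{j<k}(w_j-Q_j\psi)-\sum_{j\ge k}w_j$. From \eqref{eq:w1}, \eqref{eq:w2}, and \eqref{eq:w3} we get
\begin{align}\label{eq:rec1}
e_k\le C2^{-\gamma k}+C\sum_j2^{-\gamma|j-k|}\omega_jE_j,\qquad E_k\le C|a_k|+e_k.
\end{align}
By \eqref{eq:psiM} and \eqref{eq:cut}, $[\zeta_kM]\le C\rho_k^{-n/2}$ for $k<J$. So \eqref{eq:Qj} and Lemma \ref{lem:N} give
\begin{align}\label{eq:rec2}
|\mu_k|\le C\omega_k,\qquad|a_{k+1}-(1-\mu_k)a_k|=|\cE^N(h-a_k\psi,\zeta_kM)|\le C\omega_ke_k.
\end{align}

\emph{Step 3: solving the recursion.} Let $m_k=\max_j2^{-\gamma|j-k|/2}E_j$. Then $m_j\le2^{\gamma|j-k|/2}m_k$. By \eqref{eq:rec1} and \eqref{eq:w2},
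\[
e_j\le C2^{-\gamma j}+C\tau m_j,\qquad|a_j-a_k|\le C\tau2^{\gamma|j-k|/2}m_k.
\]
We insert both bounds into $E_j\le C|a_j|+e_j$ and obtain $m_k\le C|a_k|+C2^{-\gamma k/2}+C\tau m_k$. For small $\tau$ the last term is absorbed.

We claim that $a_k\ge2^{-\gamma k/2}a_0$ for all $k$. If this holds for some $k$, then $m_k\le Ca_k$. Hence $a_{k+1}\ge(1-C\tau)a_k\ge2^{-\gamma/2}a_k$ for small $\tau$, and the claim follows by induction. Now \eqref{eq:rec1} becomes
\begin{align}\label{eq:ek}
\frac{e_k}{a_k}\le C2^{-\gamma k/2}+C\sum_j2^{-\gamma|j-k|/2}\omega_j.
\end{align}
By \eqref{eq:rec2}, $\log(a_{k+1}/a_k)=-\mu_k+O(\omega_k^2+\omega_ke_k/a_k)$. We sum over $k<J$, using \eqref{eq:ek} and $2\omega_j\omega_k\le\omega_j^2+\omega_k^2$. With $\chi=\eta_R-\eta_{\rho_J}$, the result is
\[
\log a_J=-\cE^N(\psi,\chi M)+O(\mathcal R).
\]

\emph{Step 4: conclusion.} The mean of $h$ over $B_{d/2}(x)$ is comparable to $R^sP(x,R)$, by Lemma \ref{lem:P}. It differs from the mean of $a_J\psi$ by at most $Cd^se_J\le C(2^{-\gamma J/2}+\tau)d^sa_J$. As $J$ is large and $\tau$ is small, $P(x,R)\asymp(d/R)^sa_J$. Finally, $\delta(\chi M)=\1_Z\,\delta M$ for all pairs that straddle neither $d$ nor $R$, and $\chi M$ obeys the same bound \eqref{eq:psiM} as $M$. By Lemma \ref{lem:dyadic}, $\cE^N(\psi,\chi M)=\iint_Z\delta\psi\,\delta M\,N+O(1)$.
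\end{proof}

\section{Green function estimates}\label{sec:green}

\begin{proof}[Proof of Theorem \ref{thm:dini}]
Combine Proposition \ref{prop:fact} and Corollary \ref{cor:dini}.
\end{proof}

For Theorem \ref{thm:square} we still have to compute the effect of the shape of the boundary. If $n=1$, the function $\phi$ and all integrals over $\R^{n-1}$ below are absent.

\subsection{The first variation of the domain}

In this subsection $\psi=(y_n)_+^s$, $M=\kappa(y_n)_+^s|y|^{-n}$, and $\cE_\circ=\cE^{K_\circ}$. Let $\Phi$ be a diffeomorphism of $\R^n$ that equals the identity outside a compact set $A\not\ni0$. Set
\[
K^\Phi(x,y)=K_\circ(\Phi x,\Phi y)\det D\Phi(x)\det D\Phi(y),\qquad u^\Phi=u\circ\Phi^{-1}-u.
\]
The set of pairs with at least one point in $A$ is invariant under $\Phi$, and $\delta\psi\,\delta M\,K_\circ$ is integrable on it by Lemma \ref{lem:dyadic}. Changing variables on this set gives
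\begin{align}\label{eq:change}
\iint\delta\psi\,\delta M\,(K^\Phi-K_\circ)=\cE_\circ(\psi^\Phi,M^\Phi)+\cE_\circ(\psi,M^\Phi)+\cE_\circ(M,\psi^\Phi).
\end{align}
Both $\psi$ and its Kelvin transform $M/\kappa$ are $s$-harmonic in $H$. Hence the last two terms vanish if $\Phi(H)\subset H$.

The next lemma is a version of the fractional Hadamard formula; see \cite{DGV13,RoSe14,DFW21} for related identities. For a Lipschitz function $V$ on $\R^n$, let
\[
\nu_V(x,y)=\partial_nV(x)+\partial_nV(y)-(n+2s)\frac{(x_n-y_n)\,\delta V}{|x-y|^2}.
\]

\begin{lemma}\label{lem:hadamard}
Let $n\ge2$, and let $V$ be Lipschitz with compact support in $\R^n\setminus\{0\}$. Then
\[
I(V):=\iint\delta\psi\,\delta M\,\nu_VK_\circ=\frac{2s}{|\Sph^{n-1}|}\int_{\R^{n-1}}\frac{V(y',0)}{|y'|^n}\d y'.
\]
\end{lemma}

\begin{proof}
By linearity, mollification, and dominated convergence, we may assume that $V$ is smooth and nonnegative. Let $\Phi_t$ be the flow of $Ve_n$. Write $u_t=u^{\Phi_t}$, and let $F(t)$ be the quantity \eqref{eq:change} for $\Phi=\Phi_t$. Since $K^{\Phi_t}=(1+t\nu_V+O(t^2))K_\circ$, we have $F'(0)=I(V)$.

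Let $t>0$. Then $\Phi_t(H)\subset H$, so $F(t)=\cE_\circ(\psi_t,M_t)$. Moreover $u_{-t}=-u_t\circ\Phi_t$, and $[\psi_t]+[M_t]\to0$ as $t\to0$. A change of variables gives $\cE_\circ(\psi_{-t},M_{-t})=\cE_\circ(\psi_t,M_t)+o(t)$. Therefore
\begin{align}\label{eq:odd}
2tI(V)=F(t)-F(-t)+o(t)=-\cE_\circ(\psi,M_{-t})-\cE_\circ(M,\psi_{-t})+o(t).
\end{align}

Let $u=(y_n)_+^sU$ be $\psi$ or $M$. In $\R^n\setminus\{0\}$, the distribution $(-\Delta)^su$ has no part concentrated on $\partial H$. Indeed, if a test function supported away from $0$ is multiplied by a cutoff to the strip $\{|y_n|<\eps\}$, its pairing with $(-\Delta)^su$ is $O\big(\int_0^1t^s\eps(\eps+t)^{-1-2s}\d t+\eps\big)=O(\eps^{1-s})$. So this distribution is the function that vanishes in $H$ and, for $y_n<0$, equals
\[
-2\int u(x)K_\circ(x,y)\d x=-\frac{\Gamma(1+s)}{\Gamma(1-s)}|y_n|^{-s}\big(U(y',0)+o(1)\big)\qquad\text{as }y_n\to0,
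\]
locally uniformly in $y'\ne0$. The constant is $\frac{\Gamma(1+2s)\sin\pi s}\pi\int_0^\infty t^s(1+t)^{-1-2s}\d t$, as one sees by integrating out $x'$.

For $y_n<0$ we have $u_{-t}(y)=u(\Phi_ty)=(y_n+tV(y',0)+O(t^2))_+^s\,(U(y',0)+O(t))$. Since $\int_0^a\tau^{-s}(a-\tau)^s\d\tau=\Gamma(1-s)\Gamma(1+s)a$, each of $\cE_\circ(\psi,M_{-t})$ and $\cE_\circ(M,\psi_{-t})$ equals
\[
-t\,\Gamma(1+s)^2\kappa\int V(y',0)|y'|^{-n}\d y'+o(t).
\]
We conclude by \eqref{eq:odd} and $\Gamma(1+s)^2\kappa=2s/|\Sph^{n-1}|$.
\end{proof}

\begin{lemma}\label{lem:geom}
Assume \eqref{eq:S2}, and let $x=de_n$ with $0<d\le R$. Then
\[
\Theta_\Omega(x,R)=s\log\frac Rd+\frac{2s}{|\Sph^{n-1}|}\int_{d<|y'|<R}\frac{\phi(y')}{|y'|^n}\d y'+O(\mathcal R).
\]
\end{lemma}

\begin{proof}
For $y\notin\Omega$ we have $|x-y|\asymp d+|y|$. If also $|y|>d$, then $\big||x-y|^{-n}-|y|^{-n}\big|\le Cd|y|^{-n-1}$. Up to $O(1)$, the integral in $\Theta_\Omega$ is therefore the integral of $|y|^{-n}$ over $\{d<|y|<R\}\setminus\Omega$. With $H$ in place of $\Omega$, this equals $\frac12|\Sph^{n-1}|\log(R/d)$. The difference is a signed integral over the region between $\partial H$ and $\partial\Omega$. There $|y'|\le|y|\le2|y'|$ and $|y|^{-n}=|y'|^{-n}(1+O(\omega(|y'|)^2))$. Integration in $y_n$ gives the claim.
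\end{proof}

\subsection{The corrected estimate}

\begin{proof}[Proof of Theorem \ref{thm:square}]
We show that, for $x\in\Omega$, $d=d_\Omega(x)$, and $R\le\diam\Omega$,
\begin{align}\label{eq:PTheta}
|\log P(x,R)+\Theta(x,R)|\le C+C\int_{d\wedge R}^R\omega(t)^2\frac{\mathrm dt}t.
\end{align}
For $R\le d$ this is Lemma \ref{lem:P}(i), since $\Theta(x,R)=0$. Next let $d\le R\le R_0$, with $R_0$ small. We use the coordinates \eqref{eq:dom} at the chosen nearest point $z$, so that $x=de_n$.

\emph{Case (a).} We are in configuration (A) with $\psi=\psi_z$ and $M=M_z$. Lemma \ref{lem:geom}, applied with the modulus $\omega_0$, gives $\Theta_\Omega(x,R)=s\log(R/d)+O(1)$. So \eqref{eq:PTheta} is Proposition \ref{prop:second}.

\emph{Case (b).} After dividing $K$ by $a_z\asymp1$, we have $K_z=K_\circ$. We may assume \eqref{eq:S2}. The map $\Phi(y)=y+\phi(y')e_n$ preserves volume, fixes $x$, and maps $H$ onto $\Omega$. Both $\Phi$ and $\Phi^{-1}$ are $2$-Lipschitz. Let $\tilde K(\xi,\xi')=K(\Phi\xi,\Phi\xi')$. By Lemma \ref{lem:P}(ii), the function $P(x,R)$ for $(\tilde K,H)$ is comparable to the one for $(K,\Omega)$. Regard $\phi$ as a function on $\R^n$, and let $\tilde N(\xi,\xi')=(K-K_\circ)(\Phi\xi,\Phi\xi')$. Taylor's formula gives
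\[
\tilde K-K_\circ=\tilde N+\big(\nu_\phi+O(\omega(|\xi|\vee|\xi'|)^2)\big)K_\circ,\qquad|\nu_\phi|+|\tilde N|/K_\circ\le C\omega(|\xi|\vee|\xi'|).
\]
By Proposition \ref{prop:second} in configuration (B) and Lemma \ref{lem:dyadic},
\begin{align}\label{eq:flat}
-\log P(x,R)=s\log\frac Rd+\iint_Z\delta\psi\,\delta M\,\nu_\phi K_\circ+\iint_Z\delta\psi\,\delta M\,\tilde N+O(\mathcal R).
\end{align}

The function $V=(\eta_R-\eta_d)\phi$ has Lipschitz constant at most $C$. We have $\nu_V=\1_Z\nu_\phi$ for all pairs that straddle neither $d$ nor $R$. So the first integral in \eqref{eq:flat} equals $I(V)+O(1)$. By Lemmas \ref{lem:hadamard} and \ref{lem:geom}, the first two terms on the right of \eqref{eq:flat} add up to $\Theta_\Omega(x,R)+O(\mathcal R)$.

It remains to compare the second integral with $\Theta_K$. Almost everywhere in $\Omega$, the gradient of $d_\Omega$ is the inner normal at the nearest boundary point. Thus in $H$ we have $\nabla(d_\Omega\circ\Phi)=e_n+O(\omega(|y|))$, and hence $y_n\asymp d_\Omega\circ\Phi=y_n(1+O(\omega(|y|)))$. The differences $u=\psi_z\circ\Phi-\psi$ and $v=M_z\circ\Phi-M$ therefore vanish outside $H$ and satisfy
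\[
|u|+y_n|\nabla u|\le C\omega(|y|)y_n^s,\qquad|v|+y_n|\nabla v|\le C\omega(|y|)y_n^s|y|^{-n}\qquad\text{in }H.
\]
For $\xi,\xi'\in A_k$ this gives $|u(\xi)-u(\xi')|\le C\omega(2^k)\min\{|\xi-\xi'|^s,|\xi-\xi'||\xi_n|^{s-1}\}$. Since $\log|\xi_n|$ is locally integrable, we get $\langle u\rangle_k\le C\omega(2^k)2^{ks}$. In the same way, $\langle v\rangle_k\le C\omega(2^k)2^{k(s-n)}$. By Lemma \ref{lem:dyadic}, replacing $\psi,M$ by $\psi_z\circ\Phi,M_z\circ\Phi$ in the second integral of \eqref{eq:flat} costs $O(\mathcal R)$. We then change variables by $\Phi$. This alters $Z$ only by pairs that straddle $d$ or $R$, and yields $\Theta_K(x,R)+O(1)$.

\emph{Conclusion.} We have proved \eqref{eq:PTheta} for $R\le R_0\vee d$. For $R$ between $R_0\vee d$ and $\diam\Omega$, both $\log P(x,R)$ and $\Theta(x,R)$ vary by $O(1)$. This follows from Lemmas \ref{lem:P} and \ref{lem:dyadic}, since $\psi_z$ and $M_z$ satisfy \eqref{eq:psiM} at all scales. In case (b), the latter follows as above from $|\nabla d_\Omega|\le1$.

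Now \eqref{eq:square} and \eqref{eq:corrected} follow from \eqref{eq:PTheta} and Proposition \ref{prop:fact}. Let $\omega$ be square Dini. By \eqref{eq:PTheta}, the boundedness condition in the theorem is equivalent to \eqref{eq:Pdini}, and \eqref{eq:Pdini} implies \eqref{eq:green}. Conversely, assume \eqref{eq:green}, and let $d_\Omega(x)\le R\le R_0$. Choosing $y$ with $|x-y|\asymp d_\Omega(y)\asymp R$ in Proposition \ref{prop:fact} gives \eqref{eq:Pdini} for such $R$. Lemma \ref{lem:P} extends it to all $R\le\diam\Omega$.
\end{proof}

\section{Optimality of the assumptions}\label{sec:sharp}

In this section $\omega$ is again the given concave modulus. It is subadditive. In both parts of Theorem \ref{thm:sharp} we have $\omega(t)/t\to\infty$ as $t\to0$, so bounded smooth domains are $C^{1,\omega}$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let
\[
\sigma(x,y)=\big(d_\Omega(x)\wedge\dist(y,\Omega)\big)+\big(d_\Omega(y)\wedge\dist(x,\Omega)\big),\qquad K_\pm=(1\pm\eps\,\omega(\sigma))K_\circ.
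\]
The function $\sigma$ is symmetric, bounded, and Lipschitz, and it vanishes on the diagonal. For small $\eps$, the kernels $K_\pm$ therefore satisfy \eqref{eq:K}, \eqref{eq:Kcont} with $\mathcal A=\R^n$, and \eqref{eq:Kz} with $K_z=K_\circ$.

We use case (b). If $\sigma(\xi,\xi')>0$, exactly one of the two points lies in $\Omega$, and then $\delta\psi_z\,\delta M_z>0$. So the integrand of $\pm\Theta_{K_\pm}$ is nonnegative. Let $\nu$ be the inner normal at $z$. For small dyadic $t$, the sets $B_{t/8}(z+\frac t2\nu)\times B_{t/8}(z-\frac t2\nu)$ are disjoint, and $\sigma\ge t/4$ on them. Each of them that lies in $Z$ contributes at least $c\,\omega(t)$. Thus, for $R$ bounded below and $d=d_\Omega(x)$ small,
\[
\pm\Theta_{K_\pm}(x,R)\ge c\int_d^1\omega(t)\frac{\mathrm dt}t-C,\qquad\Theta_\Omega(x,R)=s\log\frac1d+O(1).
\]
The integral diverges as $d\to0$, and $\int_d^1\omega^2\frac{\mathrm dt}t=o\big(\int_d^1\omega\frac{\mathrm dt}t\big)$. By \eqref{eq:PTheta}, $P_+(x,R)/d^s\to0$ and $P_-(x,R)/d^s\to\infty$. The claims follow from Proposition \ref{prop:fact} and from $T_\Omega(x)\asymp P(x,\diam\Omega)$.
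\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Let $\Omega$ be a bounded smooth domain with $\Omega\cap B_4=H\cap B_4$. Fix $0\ne\zeta\in C_c^\infty(B_1)$. For $j\ge2$ let $x_j=2^{-j}e_n$, $\ell_j=\tau2^{-j}$, and $\eps_j=\eps\,\omega(2^{-j})$. Here we first choose $\tau$ and then $\eps$ small. Define $\Phi$ by
\[
\Phi^{-1}(y)=y+\sum_{j\ge2}\eps_j\ell_j\,\zeta\Big(\frac{y-x_j}{\ell_j}\Big)e_n,
\]
and let $K(x,y)=K_\circ(\Phi x,\Phi y)\det D\Phi(x)\det D\Phi(y)$. By the concavity of $\omega$, the map $\Phi$ is a $C^1$ diffeomorphism and $D\Phi$ has modulus of continuity $C\eps\tau^{-1}\omega$. Also $\Phi(\Omega)=\Omega$ and $D\Phi=\mathrm{Id}$ on $\partial\Omega$. Hence $K$ satisfies \eqref{eq:K}, and \eqref{eq:Kz} with $K_z=K_\circ$. Its Green function is $G_\circ(\Phi x,\Phi y)$, where $G_\circ$ is that of $(-\Delta)^s$ in $\Omega$. So it satisfies \eqref{eq:green}.

We now compute $\Theta_K(x_k,1)$. Here $z=0$, and in $B_2$ the functions $\psi_z,M_z$ agree with $\psi,M$ from \eqref{eq:change}. Let $\Phi_k$ be defined like $\Phi$, using only the terms with $j\le k$. Then $\1_Z(K-K_\circ)=K^{\Phi_k}-K_\circ$ for all pairs that straddle neither $2^{-k}$ nor $1$. By Lemma \ref{lem:dyadic} and \eqref{eq:change},
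\[
\Theta_K(x_k,1)=\sum_{i,j\le k}\cE_\circ(u_i,v_j)+O(1),
\]
where $u_j$ and $v_j$ are the parts of $\psi\circ\Phi^{-1}-\psi$ and $M\circ\Phi^{-1}-M$ supported in $B_{\ell_j}(x_j)$. With errors measured in $C_c^1(B_1)$,
\begin{align*}
u_j(x_j+\ell_j\,\cdot)&=s\,\eps_j\ell_j2^{j(1-s)}(\zeta+O(\tau)),\\
v_j(x_j+\ell_j\,\cdot)&=-\kappa(n-s)\,\eps_j\ell_j2^{j(n+1-s)}(\zeta+O(\tau)).
\end{align*}
Thus $\cE_\circ(u_j,v_j)\le-c\,\tau^{n+2-2s}\eps_j^2$. For $i\ne j$, the supports are at distance at least $c2^{-(i\wedge j)}$, so
\[
|\cE_\circ(u_i,v_j)|\le C2^{(i\wedge j)(n+2s)}\|u_i\|_{L^1}\|v_j\|_{L^1}\le C\tau^{2n+2}2^{-s|i-j|}\eps_i\eps_j.
\]
The constants here do not depend on $\tau$, so the diagonal terms dominate for small $\tau$. With $\tau$ and $\eps$ fixed, we get
\[
\Theta_K(x_k,1)\le C-c\int_{2^{-k}}^1\omega(t)^2\frac{\mathrm dt}t.
\]
Take $y_k=x_k+e_n$. Then $\Theta(y_k,1)=0$, and $\log G(x_k,y_k)+\Theta_\Omega(x_k,1)=O(1)$ by \eqref{eq:green} and Lemma \ref{lem:geom}. So the left-hand side of \eqref{eq:square} at $(x_k,y_k)$ is at least $c\int_{2^{-k}}^1\omega^2\frac{\mathrm dt}t-C$, which tends to infinity.
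\end{proof}

\end{document}
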